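\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}

\title{On Rainbow Connection Number and Diameter\\ of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\llog}{\log\log n}

\begin{document}

\maketitle

\begin{abstract}
The {\em rainbow connection number}, $rc(G)$, is the least number of colours in an edge colouring of $G$ under which any two vertices are joined by a path with no repeated colour. In this paper we determine, for every fixed $r \geq 3$, the sharp threshold for $rc(G(n,p)) \leq r$. Write $p^r n^{r-1} = C \log n$. It is known that the threshold lies between $C = 2$, where the diameter drops to $r$, and $C = r^{r-2}/(r-2)!$, and the latter value was conjectured to be correct [Heckel and Riordan, 2016]. We show that the threshold is at $C = (1-1/r)/\rho_r$, where $\rho_r$ is the largest density of rainbow paths of length $r$ that an $r$-colouring of a large complete graph can give to all pairs of vertices at once. We deduce that the conjecture is true for $r = 3$ and false for every $r \geq 1000$. We also show that, for every $r \geq 3$, rainbow connection number $r$ appears strictly later than diameter $r$.
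\end{abstract}

\section{Introduction}

A path in an edge coloured graph is {\em rainbow} if its edges have pairwise different colours. A {\em rainbow colouring} of a graph $G$ is an edge colouring which provides such a path between any two vertices, and the {\em rainbow connection number} $rc(G)$ is the least number of colours in a rainbow colouring. A rainbow path cannot have more edges than there are colours, so $rc(G) \geq diam(G)$. Equality holds for complete graphs and paths, while large stars are very far from it.

The parameter is due to Chartrand, Johns, McKeon and Zhang \cite{CJMZ}, and it is NP-hard to compute \cite{CFMY}. Much of its theory asks how few colours suffice when a graph is well connected. A connected graph of order $n$ and minimum degree $\delta$ has $rc(G) \leq 3n/(\delta+1) + 3$ \cite{CDRV}. For $\kappa$-connected graphs, Chandran, Mathew and Rajendraprasad proved $rc(G) \leq (2+\epsilon)n/\kappa + 23/\epsilon^2$ and proposed the bound $n/\kappa + O(1)$ \cite{CMR, LLCMR}. The examples which limit these bounds are graphs of large diameter. It is natural to ask whether the diameter is also the only obstruction in a typical well connected graph, that is, in the random graph $G(n,p)$.

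The following is known about this question. Fix $r \geq 2$ and write
\begin{equation}
\label{eq:p}
p = \frac{(C \log n)^{1/r}}{n^{1-1/r}}.
\end{equation}
Bollob\'as showed that the diameter drops to $r$ at $C = 2$ \cite{Bol}. Caro et al.\ for $r = 2$ \cite{CLRTY}, and He and Liang for all $r$ \cite{HL}, showed that $r$ colours suffice once $C$ is a large constant. Heckel and Riordan proved that rainbow connection number $2$ and diameter $2$ have the same hitting time with high probability \cite{HR2}. For $r \geq 3$ they proved that $r$ colours suffice when $C > r^{r-2}/(r-2)!$, and conjectured that this is the sharp threshold \cite{HR}. As far as we know, no lower bound beyond $C = 2$ has been proved for any $r \geq 3$. At the connectivity threshold, Frieze and Tsourakakis showed that $rc$ is asymptotic to the larger of the diameter and the number of pendant vertices \cite{FT}.

In this paper we show that, for every $r \geq 3$, the sharp threshold is at $C_r = (1-1/r)/\rho_r$ (Theorem \ref{thm:main}). Here $\rho_r$ is an extremal constant for colourings of complete graphs (Definition \ref{defn:template}). We prove that $C_3 = 3$, which is the conjectured value, and that for $r \geq 1000$ the conjectured value is too large by a factor exponential in $r$ (Corollary \ref{cor:HR}). We also prove that $C_r > 2$ for every $r \geq 3$, so there is a range of $p$ in which the rainbow connection number exceeds the diameter (Corollary \ref{cor:gap}). The threshold does not move if we ask for any fixed number of internally disjoint rainbow paths between each pair. We do not evaluate $\rho_r$ for $r \geq 4$.

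The main work is the lower bound (Theorem \ref{thm:lower}), which has to defeat every colouring, including those tailored to the graph. The factor $1-1/r$ was predicted in \cite{HR} by a heuristic count for uniformly random colourings, and our upper bound uses the recolouring method of that paper. The average density of rainbow subgraphs in colourings of complete graphs, a relative of $\rho_r$, was studied by De Silva et al.\ \cite{DS}.

\subsection{Preliminaries}

Graphs are finite and simple, and logarithms are natural. A {\em trail} is a walk with no repeated edge, and an {\em $r$-path} is a path with $r$ edges. An {\em arc} is an ordered pair of adjacent vertices. The all-ones matrix is $J$, the operator norm is $\|\cdot\|$, and $|\cdot|_1$ and $|\cdot|_2$ are the usual vector norms.

Throughout, $r \geq 3$ and $C > 0$ are fixed, $p$ is given by (\ref{eq:p}), $G = G(n,p)$ has vertex set $[n]$, and $d := np$. Thus
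$$d^r = C n \log n.$$
We write {\em whp} for `with probability tending to $1$', and $\Ot(\cdot)$ hides a fixed power of $\log n$. Implicit constants never depend on $n$ or on a colouring.

\begin{defn}
\label{defn:template}
A {\em template} $W$ on a finite nonempty set $\Omega$ consists of symmetric nonnegative $\Omega \times \Omega$ matrices $W_1, \ldots, W_r$ with $\sum_c W_c \leq J$ entrywise. Its {\em rainbow density} is the matrix
$$\rho_W := |\Omega|^{1-r} \sum_{\pi} W_{\pi(1)} W_{\pi(2)} \cdots W_{\pi(r)},$$
where $\pi$ runs over the permutations of $[r]$. We set
$$\rho_r := \sup_W \min_{x,y \in \Omega} \rho_W(x,y) \qquad \mbox{and} \qquad C_r := \frac{1-1/r}{\rho_r}.$$
\end{defn}

One may think of $\Omega$ as a set of vertex types, and of $W_c(x,y)$ as the probability that an edge between types $x$ and $y$ receives colour $c$. Raising entries cannot decrease $\rho_W$, so the supremum may be restricted to templates with $\sum_c W_c = J$. The uniform template $W_c = J/r$ has density $r!/r^r$, and $(1-1/r)r^r/r!$ is the constant conjectured in \cite{HR}.

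Besides the inequalities of Chernoff, Azuma and Harris (see \cite{JLR}), we use the following results.

\begin{lem}
\label{lem:tools}
\mbox{}
\begin{enumerate}
\item[(i)] {\em (Janson \cite[Theorem 2.14]{JLR}.)} Let $X$ count the members of a family of edge sets that are present in $G$. Suppose that $\E X \to \infty$, and that the expected number of pairs of distinct intersecting members present is $o(\E X)$. Then $\Pr(X \leq M) \leq \exp(-(1-o(1))\E X)$ for every constant $M$.
\item[(ii)] {\em (Matrix Bernstein inequality \cite{Tropp}.)} Let a random symmetric $n \times n$ matrix have independent entries on and above the diagonal, each with mean zero and absolute value at most $1$. If the variances in each row sum to $O(d)$, then its norm is $\Ot(\sqrt d)$ with probability $1 - O(n^{-10})$.
\item[(iii)] {\em (Johnson and Lindenstrauss \cite{JL}.)} For $0 < \eta < 1/2$, any $N \geq 2$ vectors of norm at most $1$ can be mapped into dimension $O(\eta^{-2}\log N)$ so that all inner products and squared norms change by at most $\eta$.
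\item[(iv)] {\em (Remez \cite[Section 5.1]{BE}.)} Let $Q$ be a real polynomial of degree at most $q$, and let $0 < \eta \leq 1/4$. If $|Q| \leq 1$ on a subset of $[0,\zeta]$ of measure at least $(1-\eta)\zeta$, then $|Q(0)| \leq \exp(3q\sqrt{\eta})$.
\item[(v)] {\em (Motzkin and Straus \cite{MS}.)} If $A$ is the adjacency matrix of a triangle-free graph and $x \geq 0$, then $x^{\top} A x \leq |x|_1^2/2$.
\end{enumerate}
\end{lem}

\section{Our Results}

We begin with the constant $\rho_r$. The uniform template is optimal for three colours, but not when there are many.

\begin{lem}
\label{lem:rho}
We have $\rho_3 = 2/9$, and $\rho_r \leq \frac12(1 - 2/r + r^{-3/2})$ for $r \geq 4$. In particular $C_3 = 3$, and $C_r > 2$ for every $r \geq 3$.
\end{lem}
\begin{proof}
Let $\sum_c W_c = J$, and let $a, b$ be independent uniform points of $\Omega$. Put $w_c(a) := \E_b W_c(a,b)$. It is enough to bound the average entry $\bar\rho$ of $\rho_W$.

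Let $r = 3$ and write $w_c = \frac13 + g_c$, so that $g_1 + g_2 + g_3 = 0$. With $\{i,j,k\} = \{1,2,3\}$ and $q_j := g_i(a)g_k(b) + g_k(a)g_i(b)$, we have
\begin{align*}
\bar\rho &= \E \sum_j W_j(a,b)\big(w_i(a)w_k(b) + w_k(a)w_i(b)\big) \\
&= \tfrac29 - \tfrac23 \E |g(a)|_2^2 + \E \sum_j W_j(a,b) q_j .
\end{align*}
Let $s, t$ be the values of $g_i + g_k$ and $g_i - g_k$ at $a$, and $s', t'$ their values at $b$. Then $q_j = (ss' - tt')/2$ and $\langle g(a), g(b) \rangle = (3ss' + tt')/2$. By the Cauchy--Schwarz inequality,
$$q_j + \tfrac13 \langle g(a), g(b) \rangle = \tfrac13 (3ss' - tt') \leq \tfrac23 |g(a)|_2 |g(b)|_2 .$$
Since $\E \langle g(a), g(b) \rangle \geq 0$ and $(\E|g|_2)^2 \leq \E|g|_2^2$, we get $\bar\rho \leq 2/9$. The uniform template attains this value.

Let $r \geq 4$ and $k := \lfloor r/2 \rfloor$. Choose independent uniform points $x_0, \ldots, x_r$, and colour the steps $x_{i-1}x_i$ independently according to $W$. Then $\bar\rho$ is the probability that all colours differ. Given $x_k$, the colour sets of the $k$ steps before it and the $k$ steps after it are independent and identically distributed. They have to be disjoint $k$-sets, and no three $k$-subsets of $[r]$ are pairwise disjoint. So Lemma \ref{lem:tools}(v) gives $\bar\rho \leq \frac12 \E (1 - q(x_k))^2$, where $q(x) := \E_a \sum_c W_c(x,a) w_c(a)$ is the probability that the first two steps from $x$ have the same colour. The mean of $q$ is $\bar q = \E \sum_c w_c^2 \geq 1/r$, and $q(x) \leq \E \max_c w_c \leq \sqrt{\bar q}$. Hence $2\bar\rho \leq 1 - 2\bar q + \bar q^{3/2}$, and the right side is decreasing on $[0,1]$.
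\end{proof}

\begin{example}[A template which beats the uniform one for $r \geq 1000$]
\label{ex:template}
Let $\Omega = [r]$ and $k := \lfloor r/8 \rfloor$. Call the points $1, \ldots, k$ and the colours $1, \ldots, 2k$ special, and the others ordinary. Between the special point $i$ and an ordinary point, let $W^0$ give weight $1/2$ to each of the colours $2i-1$ and $2i$. On all other pairs let $W^0$ be uniform on the ordinary colours. Put $W_c := (1-1/r)W^0_c + J/r^2$.

To bound $\rho_W(x,y)$, we count only those sequences of $r-1$ inner points which begin and end with ordinary points, contain each special point once, and have no two special points in succession. There are $(r-k)^{r-1-k}(r-2-k)!/(r-2-2k)!$ of them. Give the two steps at each special point its two colours, in either order, and give the ordinary colours to the other $r-2k$ steps in any order. The first and last steps have weight at least $r^{-2}$ each, and $(1-1/r)^{r-2} \geq 1/\ee$. So for all $x$ and $y$,
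$$\rho_W(x,y) \geq \frac{(r-k)^{r-1-k}\,(r-2-k)!}{r^{r-1}\,(r-2-2k)!} \cdot \frac{(r-2k)!}{\ee\, r^4\, 2^k\, (r-2k)^{r-2-2k}} .$$
The sequence $j!\,\ee^j/j^{j+1}$ is decreasing, so $(r-k)!/r! \geq \ee^k (r-k)^{r-k+1}/r^{r+1}$. It follows that
$$\frac{\rho_W(x,y)}{r!/r^r} \geq \frac{(r-2k)^3(r-2k-1)}{\ee\, r^4 (r-k)(r-k-1)}\, \ee^{r\psi(k/r)} \geq \frac{\ee^{r\psi(k/r)}}{10r^2},$$
where $\psi(t) := t(1-\log 2) + 2(1-t)\log(1-t) - (1-2t)\log(1-2t)$. This function is concave and exceeds $0.0204$ at both $0.124$ and $0.125$, and $k/r$ lies between these two points. Therefore
$$\rho_r \geq \frac{\ee^{r/50}}{10r^2} \cdot \frac{r!}{r^r} > \frac{r!}{r^r}.$$
\end{example}

Next we turn a template into a rainbow colouring of $G$. For this we need a standard count of short trails.

\begin{lem}
\label{lem:trails}
Whp any two vertices $u, v$ of $G$, possibly equal, are joined by $O(1)$ trails of length less than $r$ and by $O(\log n)$ trails of length $r$. Consequently, only $O(1)$ of these trails use any given edge or have any given inner vertex.
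\end{lem}
\begin{proof}
Call a trail simple if it is a path or a cycle. The probability that there are $t$ edge-disjoint simple $u$--$v$ trails of length $i$ is at most $(d^i/n)^t/t!$. This is $o(n^{-2})$ for some $t = O(1)$ if $i < r$, and for some $t = O(\log n)$ if $i = r$.

Now use induction on $i$, the case $i \leq 1$ being trivial. Take a maximal edge-disjoint family of simple $u$--$v$ trails of length $i$, together with all shorter $u$--$v$ trails. They cover $O(t)$ vertices. Every $u$--$v$ trail of length $i$ has one of these vertices in an inner position. For a simple trail this follows from maximality, and for any other trail by cutting out a closed part. Splitting the trail at that position, we see by induction that each vertex accounts for $O(1)$ trails. The same splitting gives the last assertion.
\end{proof}

\begin{thm}
\label{thm:upper}
Let $C > C_r$ and let $\ell \geq 1$ be fixed. Whp $G$ has an $r$-colouring in which any two vertices are joined by $\ell$ internally disjoint rainbow paths.
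\end{thm}
\begin{proof}
Choose a template with $\sum_c W_c = J$ and $\sigma := C \min \rho_W > 1-1/r$. Split $[n]$ evenly into classes indexed by $\Omega$, and colour the edges of $K_n$ independently according to $W$. By Azuma's inequality we can fix an outcome in which every pair is joined by at least $(\sigma/C - o(1))n^{r-1}$ rainbow $r$-paths. Now sample $G$ and let it inherit this colouring. Let $M$ be a constant. As in \cite{HR}, call a pair {\em dangerous} if it has fewer than $M$ rainbow $r$-paths in $G$.

Consider the $r$-paths of $K_n$ joining a bounded number of given pairs. If one of them shares $j$ edges with a fixed other one, where $1 \leq j < r$, then at least $j$ of its inner vertices lie on the fixed path. Given that the fixed path is present, the expected number of such paths in $G$ is $O(d^{r-j}/n) = o(1)$. So Lemma \ref{lem:tools}(i) applies, with two consequences. First, since $C > 2$, whp every pair is joined by at least $M$ $r$-paths. Second, for constant $K$, any $K$ distinct pairs are all dangerous with probability at most $n^{-K\sigma + o(1)}$. By Harris's inequality, this bound remains true when we condition on the presence of given edges.

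Say that two pairs {\em interfere} if they are joined in $G$ by $r$-paths with a common edge. If $\{u,v\}$ interferes with $K$ pairs, then there are $r$-paths $P_1, \ldots, P_K$ from $u$ to $v$, not necessarily distinct, and $r$-paths $P_1', \ldots, P_K'$ joining those pairs, such that $P_i'$ shares an edge with $P_i$. Add these paths one at a time, the $P_i$ first. If $P_i$ brings $t \geq 1$ new vertices, it brings at least $t+1$ new edges, and so contributes a factor $O(d^{t+1}/n) = O(\log n)$ to the expected number of configurations. Each $P_i'$ brings $t \leq r-1$ new vertices and at least $t$ new edges, and so contributes $O(d^{r-1})$. Hence the probability that some pair interferes with $K$ dangerous pairs is at most $n^{2 - K(\sigma - 1 + 1/r) + o(1)}$. Fix $K$, independently of $M$, so that this tends to $0$.

By Lemma \ref{lem:trails} we can choose $M$ so that any $M$ $r$-paths joining a pair include $\ell$ internally disjoint ones avoiding any prescribed $K\ell r$ edges. Take the dangerous pairs in turn. For each, select $\ell$ internally disjoint $r$-paths which avoid all edges selected before, and recolour them to be rainbow. At most $K\ell r$ selected edges ever lie on the $r$-paths of any one pair. So the selection is always possible, and every other pair keeps $\ell$ internally disjoint rainbow paths.
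\end{proof}

The matching lower bound is Theorem \ref{thm:lower}, proved in Section \ref{sec:lower}. The two together give our main result. Since the property $rc(G) \leq r$ is preserved by adding edges, it identifies the sharp threshold.

\begin{thm}
\label{thm:main}
Let $r \geq 3$ and $p = (C \log n)^{1/r}/n^{1-1/r}$. Then
$$\lim_{n \to \infty} \Pr\big(rc(G(n,p)) \leq r\big) =
\begin{cases}
0 & \mbox{if } C < (1-1/r)/\rho_r, \\
1 & \mbox{if } C > (1-1/r)/\rho_r.
\end{cases}$$
\end{thm}

\begin{cor}
\label{cor:HR}
The conjecture of Heckel and Riordan holds for $r = 3$: the sharp threshold for $rc(G(n,p)) \leq 3$ is $(3\log n)^{1/3}/n^{2/3}$. It fails for every $r \geq 1000$, where
$$C_r \leq 10r^2\ee^{-r/50} \cdot \frac{r^{r-2}}{(r-2)!}.$$
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:rho} and Example \ref{ex:template}.
\end{proof}

\begin{cor}
\label{cor:gap}
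For every $r \geq 3$ the interval $(2, C_r)$ is nonempty. For $C$ in this interval, whp $diam(G) = r$ and $rc(G) = r+1$.
\end{cor}
\begin{proof}
Lemma \ref{lem:rho} gives $C_r > 2$, and the diameter is known from \cite{Bol}. Now apply Theorem \ref{thm:main} to $r$ and, using monotonicity, to $r+1$.
\end{proof}

For $4 \leq r \leq 999$ the conjecture is now equivalent to the equality $\rho_r = r!/r^r$. We do not know the least $r$ for which this equality fails.

\subsection{Colourings of Random Graphs Below the Threshold}
\label{sec:lower}

It remains to prove that whp no $r$-colouring of $G$ is a rainbow colouring when $C < C_r$. The guiding idea comes from the Stein--Chen method \cite{Chen}: a Poisson variable $X$ with mean $L$ is characterised by the identities $\E[Xw(X-1)] = L\,\E[w(X)]$. We show that, in every colouring, the numbers of rainbow paths satisfy such identities edge by edge, with few exceptional edges (Lemma \ref{lem:key}). We then use the identities to descend from pairs with a typical number of rainbow paths to pairs with none. Some definitions and lemmas come first.

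\begin{defn}
Let $H$ be a graph on $[n]$. An edge is {\em relevant} to $(u,v)$ in $H$ if it lies on a $u$--$v$ trail of length at most $r$. A pair of distinct vertices is {\em plain} in $H$ if all these trails have length exactly $r$ and are pairwise edge-disjoint.

Let $\chi : E(H) \to [r]$ be a colouring. Put $R^H_c(a,v) := 1$ if $H$ has an $a$--$v$ trail of length $r-1$ using every colour except $c$, and $R^H_c(a,v) := 0$ otherwise. Define
$$X_{uv}(H) := \sum_{a \in N_H(u)} R^H_{\chi(ua)}(a,v).$$
We omit $H$ from the notation when $H = G$.
\end{defn}

For a plain pair, $X_{uv}(H)$ is the number of rainbow $u$--$v$ paths. Deleting edges keeps a pair plain and cannot increase $X_{uv}$. By Lemma \ref{lem:trails}, each pair has $O(\log n)$ relevant edges in $G$.

\begin{lem}
\label{lem:typical}
Whp $G$ and its adjacency matrix $A$ have the following properties.
\begin{enumerate}
\item[(i)] All degrees are at most $2d$. For $0 \leq i \leq r$ and every vector $x \geq 0$,
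\begin{align*}
|A^i x|_2^2 &\leq O(d^{2i}/n)\,|x|_1^2 + \Ot(d^i)\,|x|_2^2, \\
x^{\top} A^i x &\leq O(d^{i}/n)\,|x|_1^2 + \Ot(d^{i/2})\,|x|_2^2 .
\end{align*}
\item[(ii)] Only $o(n)$ vertices lie on cycles shorter than $r$, only $\Ot(n^2/d^2)$ pairs are joined by two trails of length $r-1$, and only $o(n^2)$ pairs are not plain.
\item[(iii)] Let $k_0 := 5\log n/\llog$. For every $u$ and every $I \subseteq N_G(u)$ with $|I| \leq d/\sqrt{\log n}$, there are at most $d$ vertices $v$ such that $(u,v)$ is plain and at least $k_0$ of the $r$-paths from $u$ to $v$ have their second vertex in $I$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Chernoff's inequality bounds the degrees, and $E := A - pJ$ has norm $\Ot(\sqrt d)$ by Lemma \ref{lem:tools}(ii). The absolute row sums of $A$ and $E$ are $O(d)$. So $A^i - E^i = \sum_{j<i} A^j (pJ) E^{i-1-j}$ has entries $O(d^i/n)$, and both inequalities follow.

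(ii) For fixed $i$, the expected number of connected subgraphs with at most $i$ edges which contain a cycle is $O(d^i)$. Two different trails with the same ends form such a subgraph. Apply Markov's inequality with $i = r-1$, $2r-2$ and $2r-1$, and note that only $O(nd^{r-1}) = o(n^2)$ pairs are at distance less than $r$.

(iii) Expose all edges with an end within distance $r-2$ of $u$. We may assume that the exposed degrees are at most $2d$. Let $I'$ be the set of vertices at distance $r-1$ from $u$ which are reached by a shortest path through $I$. Then $p|I'| \leq p|I|(2d)^{r-2} = O(\sqrt{\log n})$. A vertex $v$ as in the statement is at distance $r$ from $u$ and has at least $k_0$ neighbours in $I'$. For the vertices at distance at least $r$ from $u$, the events of having $k_0$ such neighbours are independent, and each has probability at most $(\ee p|I'|/k_0)^{k_0} \leq n^{-2}$. So more than $d$ of them occur with probability at most $n^{-d}$. There are at most $n2^{2d}$ choices of $u$ and $I$.
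\end{proof}

The next lemma says that a template has many pairs of low density. Its proof is a spectral form of weak regularity \cite{FK}.

\begin{lem}
\label{lem:many}
For every $\tau > 0$ there is an $\alpha > 0$ such that, in every template, at least $\alpha|\Omega|^2$ pairs satisfy $\rho_W(x,y) \leq \rho_r + \tau$.
\end{lem}
\begin{proof}
Let $\eta > 0$ be small, and use the inner product given by the uniform probability measure on $\Omega$. The term of $\rho_W(x,y)$ indexed by $\pi$ has the form $\langle a_x, |\Omega|^{-1} W_{\pi(2)} b_y \rangle$, where the vectors $a_x$ and $b_y$ have entries in $[0,1]$. The squared eigenvalues of $|\Omega|^{-1}W_{\pi(2)}$ sum to at most $1$. Discard those of absolute value below $\eta$. This shows that $\rho_W(x,y)$ is everywhere within $r!\eta$ of a sum of at most $r!/\eta^2$ products $\phi(x)\phi'(y)$ with $|\phi|, |\phi'| \leq 1$.

Hence $\Omega$ splits into at most $M = M(r,\eta)$ classes so that $\rho_W$ varies by at most $3r!\eta$ on each product of two classes. Delete the classes with fewer than $\eta|\Omega|/M$ points. The density of the remaining template is at least $\rho_W - r\,r!\eta$ at every pair, and is at most $\rho_r$ at some pair. On the product of classes containing that pair we have $\rho_W \leq \rho_r + (r+3)r!\eta$. So $\alpha = (\eta/M)^2$ will do.
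\end{proof}

We now attach a template to each colouring of $G$. Obtaining dense models by duality goes back to Gowers \cite{Gow} and Reingold et al.\ \cite{RTTV}, and was carried out for random sets by Conlon and Gowers \cite{CG}. We need an error as small as that of a random matrix. Put $p' := (1 + 5/\log n)p$.

\begin{lem}
\label{lem:model}
There is a list of at most $\ee^{nd}$ templates on $[n]$, not depending on $G$, for which the following holds whp. For every $r$-colouring of $G$, with colour classes having adjacency matrices $A_1, \ldots, A_r$, some $W$ in the list satisfies $\|A_c - p'W_c\| = \Ot(\sqrt d)$ for all $c$.
\end{lem}
\begin{proof}
We first find a template without regard to a list. Let $\eta := 1/\log n$. For $s \leq 2n$ and $q \leq n$, consider the sets
$$B = \{(x,y) \in I \times I' : \max_c \langle a_{c,x}, b_{c,y} \rangle > t\},$$
where $|I| + |I'| = s$, $t$ is real, and the vectors lie in $(n^{-2}\mathbb{Z} \cap [-2,2])^q$. There are $\exp(O(sq\log n))$ such sets. By Chernoff's inequality and a union bound, whp each of them contains at most $(1+\eta)p|B| + \Ot(sq)$ arcs of $G$. Assume this, and that all degrees are at most $2d$.

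We may ignore symmetry of the $W_c$, since averaging with the transpose restores it. The dual of the operator norm is the trace norm. So, by the minimax theorem, it suffices to prove the following. If the trace norms of $Y_1, \ldots, Y_r$ sum to at most $1$, and $Y := \max(0, Y_1, \ldots, Y_r)$ entrywise, then
\begin{equation}
\label{eq:dual}
\sum_{\text{arcs } (x,y)} Y(x,y) \leq p' \sum_{x,y} Y(x,y) + \Ot(\sqrt d).
\end{equation}
Write $Y_c(x,y) = \langle a_{c,x}, b_{c,y} \rangle$ with $\sum_{c,x} |a_{c,x}|_2^2 \leq 1$ and $\sum_{c,y} |b_{c,y}|_2^2 \leq 1$. Classify the rows $x$ by rounding $\max(n^{-1/2}, \max_c |a_{c,x}|_2)$ up to a power of two, and classify the columns likewise. There are $O(\log n)$ classes. Take a row class $I$ with value $\alpha$ and a column class $I'$ with value $\alpha'$. Then $|I|\alpha^2 \leq 8$ and $|I'|\alpha'^2 \leq 8$.

Let $1/d \leq t \leq 1$. Divide the vectors of the two classes by $\alpha$ and $\alpha'$ respectively, apply Lemma \ref{lem:tools}(iii), and round the coordinates. In dimension $\Ot(t^{-2})$ this preserves inner products to within $\eta t$. With the threshold $(1-\eta)t$ we obtain a set $B$ as above which lies between $\{Y > t\alpha\alpha'\}$ and $\{Y > (1-2\eta)t\alpha\alpha'\}$, both taken inside $I \times I'$. So the number of arcs in the first of these sets is at most
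$$(1+\eta)p\,\big|\{Y > (1-2\eta)t\alpha\alpha'\}\big| + \min\big\{\Ot(t^{-2})\max(|I|,|I'|),\ 2d\min(|I|,|I'|)\big\}.$$
The second entry of the minimum is the bound given by the degrees, so the estimate holds for $t < 1/d$ as well. Integrate over $t \in [0,1]$ and multiply by $\alpha\alpha'$. The first term gives at most $p'\sum_{I \times I'} Y$. The second gives $\alpha\alpha'\,\Ot(\sqrt{d|I||I'|}) = \Ot(\sqrt d)$. Summing over the classes proves (\ref{eq:dual}).

To form the list, take each $r$-coloured graph $(A_1', \ldots, A_r')$ on $[n]$ with at most $2nd/\log^2 n$ edges, and choose a template minimising $\max_c \|(\log^2 n)A_c' - p'W_c\|$. This gives at most $\ee^{nd}$ templates. Given a colouring of $G$, keep each edge with probability $1/\log^2 n$. By Lemma \ref{lem:tools}(ii), some outcome is such a graph and has $\|A_c - (\log^2 n)A_c'\| = \Ot(\sqrt d)$ for all $c$. By the first part and the triangle inequality, its template is as required.
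\end{proof}

The following lemma is where we pay for the freedom to choose the colouring.

\begin{lem}
\label{lem:hits}
Let $\beta > 0$ be fixed. For every graph $H$ on $[n]$ and every integer $m$ with $nd \leq m \leq n^3$, let $\mathcal{Z}_m(H)$ be a family of $\exp(O(m))$ sets, each consisting of $O(n^{2-\beta})$ ordered pairs. Suppose that these families do not depend on $G$. Then whp, for all $m$, all spanning subgraphs $H$ of $G$ and all $Z \in \mathcal{Z}_m(H)$, the set $Z$ contains $O(m/\log n)$ arcs of $G - E(H)$.
\end{lem}
\begin{proof}
Fix $m$ and put $t := \lceil Km/\log n \rceil$ for a large constant $K$. Call $H$ bad if some $Z \in \mathcal{Z}_m(H)$ contains arcs of $t$ different edges of $G - E(H)$. Let $H$ be a uniformly random spanning subgraph of $G$. Given $H$, the other pairs are edges of $G$ independently, each with probability at most $p$. So $H$ is bad with probability at most
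$$\ee^{O(m)} \big(O(n^{2-\beta})\,p/t\big)^t \leq \ee^{O(m)} n^{-\beta t/2} \leq \ee^{-2m}.$$
Hence the probability that $G$ has at most $nd$ edges and has some bad subgraph is at most $2^{nd}\ee^{-2m} \leq \ee^{-m}$. Sum over $m$, and note that whp $G$ has at most $nd$ edges.
\end{proof}

From now on let $C < C_r$. Fix positive constants $\gamma$, $\beta$ and $\epsilon$ such that $1/\epsilon$ is an integer and
$$\gamma \leq \frac{1}{4r}, \qquad C\rho_r < 1 - \frac1r - 2\gamma, \qquad \beta = \frac{\gamma}{30}, \qquad \epsilon \leq \frac{\gamma}{200}.$$
Assume that $G$ satisfies Lemmas \ref{lem:trails}, \ref{lem:typical} and \ref{lem:model}. Let $\chi$ be any $r$-colouring of $G$, let $W$ be its template from Lemma \ref{lem:model}, and put $D_c := p'W_c$. Let $T_c$ be the sum, over all orders, of the product of the $r-1$ matrices $D_{c'}$ with $c' \neq c$. This is the template's prediction for $R_c$. Its entries are nonnegative and $O(\log n/d)$. The prediction for $X_{uv}$ is given by the symmetric matrix
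$$\Lambda := \sum_c D_c T_c = (1+o(1))\,C\log n \cdot \rho_W .$$

A {\em $z$-thinning} of a graph deletes each edge independently with probability $z$. Deleting a relevant edge lowers $X_{uv}$ by $O(1)$, and deleting any other edge does not change it. So a $z$-thinning $H$ of $G$ satisfies, for all $\xi \in [\epsilon, 1]$,
\begin{equation}
\label{eq:moment}
\E \big(\xi^{X_{uv}(H) - X_{uv}}\big)^{20/\beta} \leq \big(1 + z\,\epsilon^{-O(1/\beta)}\big)^{O(\log n)} \leq n,
\end{equation}
provided that $z \leq \zeta$ for a small constant $\zeta > 0$. Fix such a $\zeta \leq 1/(20r)$. By {\em the random thinning} we mean a $z$-thinning $H$ of $G$ with $z$ chosen uniformly from $[0,\zeta]$.

\begin{lem}
\label{lem:good}
For the random thinning we can write $R_c^H = (1-z)^{r-1}T_c + M_c + Y_c$, where $\|M_c\| = \Ot(\sqrt{n/d})$ with probability $1 - O(n^{-10})$, and find a set $U_0$ of $n - o(n)$ vertices such that
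\begin{enumerate}
\item[(i)] $\E \sum_a |Y_c(a,v)| \leq nd^{-5/4}$ for all $v \in U_0$ and all $c$;
\item[(ii)] $\sum_{a \in N_G(u)} T_{\chi(ua)}(a,v) = \Lambda(u,v) + o(1)$ for all $u \in U_0$ and all $v$;
\item[(iii)] $X_{uv}(G - ua) = X_{uv} - R_{\chi(ua)}(a,v)$ for all $u \in U_0$, $a \in N_G(u)$ and $v \neq u$.
\end{enumerate}
\end{lem}
\begin{proof}
Write the adjacency matrix of colour $c$ in $H$ as $(1-z)D_c + E_c$. By Lemmas \ref{lem:tools}(ii) and \ref{lem:model}, with probability $1 - O(n^{-10})$ every $E_c$ has norm $\Ot(\sqrt d)$. The trails in the definition of $R_c^H$ are counted by a sum of products of $r-1$ of these adjacency matrices. Expand the products. The terms with only $D$'s give $(1-z)^{r-1}T_c$. Let $M_c$ be the sum of the terms with only $E$'s. Its norm is $\Ot(d^{(r-1)/2}) = \Ot(\sqrt{n/d})$.

Each $D_c$ has Frobenius norm $O(d)$. So a mixed term has Frobenius norm $\Ot(d^{r-3/2})$, and the absolute values of its entries sum to $\Ot(n^2d^{-3/2})$. Replacing the number of trails by the indicator $R_c^H$ changes the entries by $\Ot(n^2/d^2)$ in total, by Lemmas \ref{lem:trails} and \ref{lem:typical}(ii). On the exceptional event we still have $\sum |Y_c(a,v)| = O(nd^{r-1})$. Thus $\E \sum_{a,v} |Y_c(a,v)| = \Ot(n^2d^{-3/2})$, and (i) fails for only $o(n)$ vertices.

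The error in (ii) is the $(u,v)$ entry of $\sum_c (A_c - D_c)T_c$. Each matrix $(A_c - D_c)D_{c'}$ has Frobenius norm $\Ot(d^{3/2})$, so all but $o(n)$ of its rows have norm at most $d^{7/4}/\sqrt n$. A product of the remaining $r-2 \geq 1$ factors has columns of norm $O(d^{r-2}/\sqrt n)$. So for all but $o(n)$ vertices $u$ the error is $O(d^{r-1/4}/n) = o(1)$.

Finally, (iii) holds whenever $u$ lies on no cycle shorter than $r$. A $u$--$v$ trail of length $r$ can then use $ua$ only as its first edge.
\end{proof}

Let $h := \epsilon/\lceil (\log n)^{1/4} \rceil$, and let $\Xi$ be the set of multiples of $h$ in $(0,1]$. It contains $\epsilon$ and $1$. For $U \subseteq U_0$ and an integer $L \in [0, \log n]$, put
$$\cP(U,L) := \{(u,v) \in U^2 : u \neq v,\ |\Lambda(u,v) - L| \leq \epsilon \log n\}.$$

\begin{defn}[Tests]
Let $F = (F_1, \ldots, F_j)$ be a sequence of subsets of $E(G)$, where $0 \leq j \leq \log n$. A pair is {\em $F$-clean} in $H \subseteq G$ if it is plain in $H$ and no $r$-path of $H$ joining it has its first and last edges in the same $F_i$. Let $\cP = \cP(U,L)$. A {\em test} on $\cP$ is a function of one of the forms
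\begin{align*}
g_{uv}(H) &= \mathbf{1}_{\cP}(u,v)\, w(X_{uv}(H)), \\
g_{uv}(H) &= \mathbf{1}_{\cP}(u,v)\, w(X_{uv}(H))\, \mathbf{1}[(u,v) \mbox{ is $F$-clean in } H].
\end{align*}
In the first form we take $F$ to be empty. The function $w$ is either $w(x) = t^x$ with $t \in \Xi$, or $w(x) = \epsilon^j \mathbf{1}[x = j]$. The {\em level} $\xi$ of the test is $\max(t,\epsilon)$ or $\epsilon$ respectively, so that $w(x) \leq \xi^x$. Its {\em size} is $m := \lceil nd + \sum_i |F_i| \llog \rceil$.
\end{defn}

A test at $(u,v)$ depends only on the relevant edges, and deleting edges keeps a pair $F$-clean. Errors will be measured against
$$B_u(\xi) := \max\Big\{ dn^{\gamma},\ \sum_{v : (u,v) \in \cP} \xi^{X_{uv}} \Big\}.$$

\begin{lem}
\label{lem:key}
Whp the following holds for every colouring and every test $g$, with level $\xi$ and size $m$. All but $O(m/\log n)$ arcs $(u,a)$ of $G$ satisfy
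\begin{equation}
\label{eq:key}
\Big| \sum_v g_{uv}(G - ua) \big( R_{\chi(ua)}(a,v) - T_{\chi(ua)}(a,v) \big) \Big| \leq n^{-\gamma/4}\, \frac{B_u(\xi)}{d}.
\end{equation}
\end{lem}
\begin{proof}
We prove a similar estimate in the random thinning, where Lemma \ref{lem:hits} applies to the deleted edges, and then extrapolate to $z = 0$.

Write $B_u := B_u(\xi)$ and $y_u := B_u/d \geq n^{\gamma}$. Put $b_{uv}(H) := \mathbf{1}_{\cP}(u,v)\,\xi^{X_{uv}(H)}$ and $b_{uv} := b_{uv}(G)$. For an edge $e'$, let $x_{u,e'}$ be the vector whose $v$-th entry is $b_{uv}$ if $e'$ is relevant to $(u,v)$ in $G$, and $0$ otherwise. Then
\begin{equation}
\label{eq:load}
\sum_{e'} |x_{u,e'}|_2^2 \leq \sum_{e'} |x_{u,e'}|_1 = O(B_u \log n).
\end{equation}
Let $G_0$ consist of the edges $e'$ with $|x_{u,e'}|_1 > n^{-\gamma}B_u$ for some $u$. By (\ref{eq:load}) it has $O(n^{1+\gamma}\log n) \leq nd/\log^2 n$ edges.

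For $H \subseteq G$, let $I^H_{ua}(e',v)$ be the indicator of the following event: $H$ has an $a$--$v$ trail of length $r-1$, and the edge $e'$ either lies on such a trail, or is outside $G_0$ and relevant to $(u,v)$ in $H$. For all vertices $u$ and $a$, adjacent or not, and every colour $c$, define
\begin{align*}
S_{uac} &:= \sum_v g_{uv}(H \cup G_0)\big(R_c^H(a,v) - (1-z)^{r-1}T_c(a,v)\big), \\
\Gamma_{ua}(H) &:= \sum_{e'} \Big( \sum_v b_{uv}(H)\, I^H_{ua}(e',v) \Big)^2 .
\end{align*}
Call $|S_{uac}| + \sqrt{\Gamma_{ua}(H)}$ the {\em score} of $(u,a,c)$. Its second term will control the variance of $S_{uac}$.

\begin{claim}
\label{claim:score}
In the random thinning, for every $u$ and $c$, the average score over $a \in [n]$ has expectation $\Ot(n^{\beta - \gamma/2}y_u)$.
\end{claim}

Scores are always $O(n^2)$, so we may ignore events of probability $O(n^{-10})$. By (\ref{eq:moment}) and Markov's inequality we may thus assume that $g_{uv}(H \cup G_0) \leq b_{uv}(H) \leq n^{\beta}b_{uv}$ for all $v$. We may also assume the bound on $\|M_c\|$. Let $b_u$ be the vector $(b_{uv})_v$, so that $|b_u|_2^2 \leq |b_u|_1 \leq B_u$. By Lemma \ref{lem:good}, the expected average of $|S_{uac}|$ is at most
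$$n^{\beta}\Big( \Ot\big(\sqrt{n/d}\big)\sqrt{B_u/n} + B_u d^{-5/4} \Big) = n^{\beta}\,\Ot\big(\sqrt{y_u} + y_u d^{-1/4}\big) = \Ot(n^{\beta - \gamma/2}y_u).$$

To bound $n^{-2\beta}\sum_a \Gamma_{ua}(H)$, we treat the possible roles of $e'$ separately, losing a constant factor. By Lemma \ref{lem:typical}(i), (\ref{eq:load}) and the choice of $G_0$, the relevant edges outside $G_0$ contribute at most
$$\sum_{e' \notin G_0} |A^{r-1}x_{u,e'}|_2^2 = \Ot(n) \sum_{e' \notin G_0} \Big( \frac{|x_{u,e'}|_1^2}{d^2} + \frac{|x_{u,e'}|_2^2}{d} \Big) = \Ot(n)\big(n^{-\gamma}y_u^2 + y_u\big).$$
Suppose instead that $e'$ is the $i$-th edge of the $a$--$v$ trail, and that the trail traverses it towards the vertex $s$. The sum of $b_{uv}$ over such $v$ is at most $(A^{r-1-i}b_u)(s)$, and for each $s$ there are $O(d^i)$ choices of $e'$ and $a$. So this role contributes at most
$$O(d^i)\,|A^{r-1-i}b_u|_2^2 = \Ot(n)\big(y_u^2/d + y_u\big).$$
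Hence the average of $\Gamma_{ua}(H)$ is $\Ot(n^{2\beta - \gamma}y_u^2)$. This proves Claim \ref{claim:score}.

\medskip
Put $\theta_u := n^{4\beta - \gamma/2}y_u \geq 1$. Call an arc $(u,a)$ of $G$ {\em spoiled} if $ua \notin E(H)$ and the score of $(u,a,\chi(ua))$ exceeds $\theta_u$.

\begin{claim}
\label{claim:spoiled}
The expected number of spoiled arcs is $O(m/\log n)$.
\end{claim}

Compute the scores with $z$ rounded to a multiple of $n^{-3}$, which changes them by $o(1)$. For each $u$ and $c$, take the $\lceil n^{1-\beta} \rceil$ vertices $a$ with the largest scores, breaking ties by index. Let $Z$ be the set of all pairs $(u,a)$ so obtained.

Given the uncoloured graph $H$, the set $Z$ is determined by the following data: the colouring of $H$; the coloured graph $G_0$; the template $W$; the set $U$; the numbers $L$ and $j$, the function $w$, the form of the test and the rounded value of $z$; and the intersections of the $F_i$ with $E(H \cup G_0)$. We need only consider the case where $H \cup G_0$ has at most $nd$ edges. All items but the last can then be chosen in $\exp(O(nd))$ ways. The last item is a set of at most $m/\llog$ pairs (edge, index) out of at most $nd\log n$, and so can be chosen in $\exp(O(m))$ ways. Let $\mathcal{Z}_m(H)$ consist of the sets arising from all possible data. This family does not depend on $G$, and we assume the conclusion of Lemma \ref{lem:hits} for it.

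Thus $Z$ always contains $O(m/\log n)$ spoiled arcs. If a spoiled arc $(u,a)$ lies outside $Z$, then for some $c$ the average score at $u$ is at least $n^{-\beta}\theta_u/2$. By Claim \ref{claim:score} this has probability $\Ot(n^{-2\beta})$. Since $G$ has at most $2nd$ arcs, Claim \ref{claim:spoiled} follows.

\medskip
Now fix an arc $(u,a)$ whose edge $e = ua$ is outside $G_0$, and let $c := \chi(e)$. Let $H$ be a $z$-thinning of $G - e$. Let $\pi(z)$ be the probability that the score of $(u,a,c)$ exceeds $\theta_u$, and put $Q(z) := \E S_{uac}$. Each summand of $S_{uac}$ depends on $O(\log n)$ edges, so $Q$ is a polynomial of degree $O(\log n)$. Since $e$ has colour $c$, we have $R_c^{G-e} = R_c$. Therefore $|Q(0)|$ is the left side of (\ref{eq:key}).

\begin{claim}
\label{claim:var}
If $z \leq \zeta$ and $\pi(z) \leq 1/4$, then $|Q(z)| = O(n^{\beta}\theta_u)$.
\end{claim}

Expand $\Gamma_{ua}(G-e)$ as a sum over triples $(e',v,v')$. The indicators in a nonzero term are witnessed by at most $4r$ edges. If these edges survive in $H$, then the corresponding term of $\Gamma_{ua}(H)$ is at least as large. By Markov's inequality, $\Gamma_{ua}(H) \geq \Gamma_{ua}(G-e)/2$ with probability at least $1 - 8r\zeta > 1/2$. As $\pi(z) \leq 1/4$, it follows that $\Gamma_{ua}(G-e) \leq 2\theta_u^2$.

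Put $g_v := g_{uv}(H \cup G_0)$. Deleting $e$ changes the expectation in (\ref{eq:moment}) by at most a constant factor, so $\E g_v^2 \leq n^{2\beta}b_{uv}^2$. The variable $g_vR_c^H(a,v)$ depends only on the edges $e'$ with $I^{G-e}_{ua}(e',v) = 1$. Two of these variables are independent unless they share such an edge, and their covariance is always at most $n^{2\beta}b_{uv}b_{uv'}$. Hence
$$\operatorname{Var} \sum_v g_v R_c^H(a,v) \leq n^{2\beta}\,\Gamma_{ua}(G-e) \leq 2n^{2\beta}\theta_u^2 .$$
In the same way, since $g_v$ depends only on relevant edges outside $G_0$,
$$\operatorname{Var} \sum_v g_v T_c(a,v) \leq \Ot(n^{2\beta}d^{-2}) \sum_{e' \notin G_0} |x_{u,e'}|_1^2 = \Ot(n^{2\beta-\gamma}y_u^2) \leq \theta_u^2 .$$
So $S_{uac}$ has standard deviation $O(n^{\beta}\theta_u)$, while $|S_{uac}| \leq \theta_u$ with probability at least $3/4$. Chebyshev's inequality gives Claim \ref{claim:var}.

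\medskip
Choose a constant $\eta \in (0, 1/4]$ so small that $\exp(3\sqrt{\eta}\deg Q) \leq n^{\beta}$ for all arcs and tests. Suppose that $\pi(z) > 1/4$ on a subset of $[0,\zeta]$ of measure more than $\eta\zeta$. Then $(u,a)$ is spoiled with probability $\zeta^{-1}\int_0^{\zeta} z\pi(z)\,\mathrm{d}z \geq \eta^2\zeta/8$. By Claim \ref{claim:spoiled} there are $O(m/\log n)$ such arcs. Discard them and the arcs of $G_0$. For every other arc, Claim \ref{claim:var} and Lemma \ref{lem:tools}(iv) give
$$|Q(0)| = O(n^{2\beta}\theta_u) = O(n^{-3\gamma/10}y_u) \leq n^{-\gamma/4}y_u ,$$
which is (\ref{eq:key}).
\end{proof}

We call an arc {\em exceptional} for a test if it violates (\ref{eq:key}).

\begin{thm}
\label{thm:lower}
If $C < C_r$, then whp $rc(G) > r$.
\end{thm}
\begin{proof}
Let $G$ satisfy all the lemmas above, and suppose that $\chi$ is a rainbow colouring of $G$ with colours from $[r]$. By Lemma \ref{lem:many} and the choice of $\gamma$, a positive proportion of all pairs have $\Lambda(u,v) \leq (1 - 1/r - 2\gamma)\log n$. Here and below, positive proportions are bounded away from zero independently of $n$ and $\chi$. By the pigeonhole principle there is an integer $L$ with $0 \leq L \leq (1 - 1/r - 2\gamma)\log n$ for which $\cP(U_0,L)$ contains a positive proportion of all pairs. Note that
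\begin{equation}
\label{eq:floor}
n\ee^{-L} \geq dn^{\gamma}.
\end{equation}

We use two facts repeatedly. First, if $f$ is a nonzero polynomial with nonnegative coefficients, then $tf'(t)/f(t)$ is nondecreasing for $t > 0$. Second, suppose that we apply Lemma \ref{lem:key} to at most $|\Xi|$ tests of size $O(nd)$. Then $O(nd(\log n)^{-3/4})$ arcs are exceptional for at least one of them. So all but $o(n)$ vertices $u$ are the first vertex of at most $d/\sqrt{\log n}$ such arcs. We call these vertices {\em regular} for the given tests.

\begin{claim}
\label{claim:upper}
There is a set $U \subseteq U_0$ of $n - o(n)$ vertices such that, for $\cP = \cP(U,L)$, all $u$ and all $\xi \in \Xi \cap [\epsilon,1]$, we have $B_u(\xi) \leq n^{1+4\epsilon}\ee^{-(1-\xi)L}$.
\end{claim}

Take $\cP = \cP(U_0,L)$ for the moment, and use the tests of the first form with $w(x) = \xi^x$, for $\xi \in \Xi \cap [\epsilon,1]$. Let $U$ be the set of regular vertices of $U_0$. Fix $u \in U$ and put $f(t) := \sum_{v : (u,v) \in \cP} t^{X_{uv}}$. By Lemma \ref{lem:good}(iii),
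$$f'(\xi) = \sum_{a \in N_G(u)} \sum_v g_{uv}(G - ua) R_{\chi(ua)}(a,v).$$
Drop the exceptional arcs, apply (\ref{eq:key}) to the others, and use $g_{uv}(G - ua) \geq g_{uv}(G)$. The dropped arcs account for only $O(\sqrt{\log n})$ of the sum in Lemma \ref{lem:good}(ii). Hence
$$f'(\xi) \geq (L - 2\epsilon\log n) f(\xi) - 2n^{-\gamma/4}B_u(\xi).$$
Suppose that $f(\xi) \geq dn^{\gamma}$. Then $B_u = f$ on $[\xi,1]$, so $f'/f \geq L - 3\epsilon\log n$ on $\Xi \cap [\xi,1]$. By the monotonicity of $tf'/f$, we get $f'/f \geq L - 4\epsilon\log n$ on all of $[\xi,1]$. Integrating and using $f(1) \leq n$ gives the stated bound. If $f(\xi) < dn^{\gamma}$, the bound follows from (\ref{eq:floor}). Replacing $U_0$ by $U$ cannot increase any $B_u$, and makes $B_u = dn^{\gamma}$ for $u \notin U$. This proves Claim \ref{claim:upper}.

\medskip
From now on $\cP := \cP(U,L)$. This set is symmetric and still contains a positive proportion of all pairs. Let $k := \lceil 14\log n/\llog \rceil$.

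\begin{claim}
\label{claim:few}
There is a sequence $F = (F_1, \ldots, F_k)$, with $|F_i| = O(nd/\log n)$ for all $i$, such that at most $n^{2 - \gamma/5 + o(1)}\ee^{-L}$ pairs in $\cP$ are $F$-clean in $G$ and have $X_{uv} \leq k$.
\end{claim}

Suppose that $F^j = (F_1, \ldots, F_j)$ has been defined, where $0 \leq j < k$. Let $g$ be the test of the second form given by $F^j$ and $w(x) = \epsilon^j\mathbf{1}[x = j]$, and let $m_j$ be its size. Let $F_{j+1}$ be the set of edges with an exceptional arc. Then $|F_{j+1}| = O(m_j/\log n)$, so
$$m_{j+1} \leq \big(1 + O(\llog/\log n)\big)\, m_j .$$
By the choice of $k$, we have $m_j = O(nd)$ uniformly in $j \leq k$. This gives the bound on $|F_i|$.

Let $N_j$ be the number of pairs in $\cP$ which are $F^j$-clean in $G$ and have $X_{uv} = j$. A plain pair with $X_{uv} = 0$ has no rainbow path at all, so $N_0 = 0$. A pair counted by $N_{j+1}$ has $j+1$ edge-disjoint rainbow paths, and each has its first or last edge outside $F_{j+1}$. Since $(u,v)$ and $(v,u)$ are counted together, at least half of all these directed paths have their first edge outside $F_{j+1}$. Deleting that edge leaves an $F^j$-clean pair with $j$ rainbow paths. Therefore
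$$\tfrac12 (j+1)\epsilon^j N_{j+1} \leq \sum_{\substack{\text{arcs } (u,a) \\ ua \notin F_{j+1}}} \sum_v g_{uv}(G - ua) R_{\chi(ua)}(a,v).$$
By (\ref{eq:key}) we may replace $R$ by $T$ at a cost of $2n^{-\gamma/4}\sum_u B_u(\epsilon)$. If $ua$ is not relevant to $(u,v)$, then $g_{uv}(G - ua) = g_{uv}(G)$, and such terms contribute $O(\log n)\epsilon^jN_j$. Each pair has $O(\log n)$ relevant edges, and for these $g_{uv}(G - ua) \leq \epsilon^{X_{uv}-1}$. So the remaining terms contribute $\Ot(1/d)\sum_u B_u(\epsilon)$. By Claim \ref{claim:upper} we have $\sum_u B_u(\epsilon) \leq n^{2+5\epsilon}\ee^{-L}$, and $\epsilon^{-j} = n^{o(1)}$. Thus, for a constant $K \geq 1$,
$$(j+1)N_{j+1} \leq (K\log n)\,N_j + n^{2-\gamma/5}\ee^{-L}.$$
Starting from $N_0 = 0$, we obtain
$$N_j \leq j\,\frac{(K\log n)^j}{j!}\, n^{2-\gamma/5}\ee^{-L}.$$
For $j \leq k = o(\log n)$ we have $(K\log n)^j/j! = n^{o(1)}$. An $F$-clean pair is $F^j$-clean for every $j$, so summing over $j$ proves Claim \ref{claim:few}.

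\medskip
Let $\cC$ be the set of pairs in $\cP$ which are $F$-clean in $G$.

\begin{claim}
\label{claim:many}
At least $n^{2 - 3\epsilon - o(1)}\ee^{-L}$ pairs in $\cC$ have $X_{uv} \leq k$.
\end{claim}

Let $x$ be the degree vector of $F_i$, so that $|x|_1 = O(nd/\log n)$ and $|x|_2^2 \leq 4nd^2$. By Lemma \ref{lem:typical}(i), the number of $r$-paths with first and last edges in $F_i$ is at most
$$x^{\top}A^{r-2}x \leq O(nd^r/\log^2 n) + \Ot\big(nd^{(r+2)/2}\big) = O(n^2/\log n),$$
where we used $r \geq 3$. Since $k = o(\log n)$ and almost all pairs are plain, $\cC$ misses only $o(n^2)$ pairs of $\cP$.

Use the tests of the second form given by $F$ and $w(x) = t^x$, for $t \in \Xi$. They have size $O(nd)$. A positive proportion of the vertices $u$ are regular for them and have $(u,v) \in \cC$ for a positive proportion of the vertices $v$. Fix such a $u$, and put
$$\phi(t) := \sum_{v : (u,v) \in \cC} t^{X_{uv}}, \qquad \mu(t) := \frac{t\phi'(t)}{\phi(t)}, \qquad L' := L + 2\epsilon\log n \leq \log n.$$
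We have
$$t\phi'(t) = \sum_{a \in N_G(u)} \ \sum_{v : (u,v) \in \cC} t^{X_{uv}} R_{\chi(ua)}(a,v).$$
Let $t \in \Xi$. By Lemma \ref{lem:typical}(iii), the exceptional arcs contribute at most $k_0\phi(t) + O(d\log n)$. Every other arc contributes at most $t\sum_v g_{uv}(G - ua)R_{\chi(ua)}(a,v)$. For these arcs we replace $R$ by $T$ and separate the relevant edges, exactly as in Claim \ref{claim:few}. By Lemma \ref{lem:good}(ii), their total contribution is at most $tL'\phi(t) + O(n^{-\gamma/4})B_u(\max(t,\epsilon))$. Claim \ref{claim:upper} gives $B_u(\max(t,\epsilon)) \leq n^{1+5\epsilon}\ee^{-(1-t)L}$. With (\ref{eq:floor}) we conclude that
\begin{equation}
\label{eq:ode}
t\phi'(t) \leq (tL' + k_0)\,\phi(t) + n^{1-\gamma/5}\ee^{-(1-t)L} \qquad \mbox{for all } t \in \Xi.
\end{equation}

Let $t_0$ be the least element of $\Xi$ which is at least $1/\llog$. We show by downward induction that every $t \in \Xi \cap [t_0,1]$ satisfies
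\begin{equation}
\label{eq:descent}
\phi(t) \geq n^{1-3\epsilon}\ee^{-(1-t)L} \qquad \mbox{and} \qquad \mu(t) \leq tL' + k_0 + 1.
\end{equation}
The second inequality follows from the first by (\ref{eq:ode}), and the first holds at $t = 1$. Suppose that (\ref{eq:descent}) holds at all points of $\Xi$ above $t$. Since $\mu$ is nondecreasing, for every real $s \in [t,1]$ we have
$$\mu(s) \leq (s+h)L' + k_0 + 1 \leq sL' + 6\log n/\llog .$$
Hence
$$\log\frac{\phi(1)}{\phi(t)} = \int_t^1 \frac{\mu(s)}{s}\,\mathrm{d}s \leq (1-t)L' + \frac{6\log n}{\llog}\log\frac{1}{t_0} \leq (1-t)L + (2\epsilon + o(1))\log n.$$
As $\phi(1) = n^{1-o(1)}$, this completes the induction.

In particular $\mu(t_0) \leq 7\log n/\llog \leq k/2$. But $\mu(t_0)$ is the mean of $X_{uv}$ when the vertices $v$ with $(u,v) \in \cC$ are weighted by $t_0^{X_{uv}}$. By Markov's inequality, at least half of the total weight $\phi(t_0)$ lies on vertices with $X_{uv} \leq k$. Each weight is at most $1$, so by (\ref{eq:descent}) there are at least $\frac12 n^{1-3\epsilon}\ee^{-L}$ such vertices. Summing over $u$ proves Claim \ref{claim:many}.

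\medskip
Since $3\epsilon < \gamma/5$, Claims \ref{claim:few} and \ref{claim:many} contradict each other for large $n$. So $G$ has no rainbow colouring with $r$ colours. This proves Theorem \ref{thm:lower}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol} B.~Bollob\'as. The diameter of random graphs. {\em Trans. Amer. Math. Soc.}, 267:41--52, 1981.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. {\em Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{CLRTY} Y.~Caro, A.~Lev, Y.~Roditty, Z.~Tuza, and R.~Yuster. On rainbow connection. {\em Electron. J. Combin.}, 15:R57, 2008.

\bibitem{CFMY} S.~Chakraborty, E.~Fischer, A.~Matsliah, and R.~Yuster. Hardness and algorithms for rainbow connection. {\em J. Comb. Optim.}, 21:330--347, 2011.

\bibitem{CDRV} L.~S. Chandran, A.~Das, D.~Rajendraprasad, and N.~M. Varma. Rainbow connection number and connected dominating sets. {\em J. Graph Theory}, 71:206--218, 2012.

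\bibitem{CMR} L.~S. Chandran, R.~Mathew, and D.~Rajendraprasad. On rainbow connection number and connectivity. arXiv:1105.5704, 2011.

\bibitem{CJMZ} G.~Chartrand, G.~L. Johns, K.~A. McKeon, and P.~Zhang. Rainbow connection in graphs. {\em Math. Bohem.}, 133:85--98, 2008.

\bibitem{Chen} L.~H.~Y. Chen. Poisson approximation for dependent trials. {\em Ann. Probab.}, 3:534--545, 1975.

\bibitem{CG} D.~Conlon and W.~T. Gowers. Combinatorial theorems in sparse random sets. {\em Ann. of Math.}, 184:367--454, 2016.

\bibitem{DS} J.~De Silva, X.~Si, M.~Tait, Y.~Tun\c{c}bilek, R.~Yang, and M.~Young. Anti-Ramsey multiplicities. arXiv:1801.00474, 2018.

\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. {\em Combinatorica}, 19:175--220, 1999.

\bibitem{FT} A.~Frieze and C.~E. Tsourakakis. Rainbow connection of sparse random graphs. {\em Electron. J. Combin.}, 19(4):P5, 2012.

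\bibitem{Gow} W.~T. Gowers. Decompositions, approximate structure, transference, and the Hahn--Banach theorem. {\em Bull. London Math. Soc.}, 42:573--606, 2010.

\bibitem{HL} J.~He and H.~Liang. On rainbow-$k$-connectivity of random graphs. {\em Inform. Process. Lett.}, 112:406--410, 2012.

\bibitem{HR2} A.~Heckel and O.~Riordan. The hitting time of rainbow connection number two. {\em Electron. J. Combin.}, 19(4):P37, 2012.

\bibitem{HR} A.~Heckel and O.~Riordan. On the threshold for rainbow connection number $r$ in random graphs. {\em Graphs Combin.}, 32:161--174, 2016. arXiv:1307.7747.

\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. {\em Random Graphs}. Wiley, 2000.

\bibitem{JL} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. {\em Contemp. Math.}, 26:189--206, 1984.

\bibitem{LLCMR} X.~Li, S.~Liu, L.~S. Chandran, R.~Mathew, and D.~Rajendraprasad. Rainbow connection number and connectivity. {\em Electron. J. Combin.}, 19(1):P20, 2012.

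\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. {\em Canad. J. Math.}, 17:533--540, 1965.

\bibitem{RTTV} O.~Reingold, L.~Trevisan, M.~Tulsiani, and S.~Vadhan. Dense subsets of pseudorandom sets. In {\em Proc. 49th IEEE FOCS}, pages 76--85, 2008.

\bibitem{Tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. {\em Found. Comput. Math.}, 12:389--434, 2012.

\end{thebibliography}

\end{document}
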